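\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{On rank reduction for Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

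\begin{document}

\begin{abstract}
Let $X$ be a Fano $3$-fold on which the generalized Bogomolov-Gieseker inequality holds. We give a short proof of Karpov's theorem that the descendant invariants of Gieseker semistable sheaves of positive rank on $X$ are universal expressions in those of rank $0$ and pure dimension $2$. The canonical class need not be even.

The proof consists of wall-crossing along one ray, a numerical estimate for the classes which reach the end of the ray, and the Jacobi identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Feyzbakhsh and Thomas \cite{FT0} showed that, on a Calabi-Yau $3$-fold satisfying the inequality of Bayer-Macr\`i-Toda \cite{BMT}, the Donaldson-Thomas invariants of rank $0$ determine those of positive rank. On a Fano $3$-fold the virtual dimensions can be positive, and the invariants are integrals of descendants. Joyce proposed the corresponding statement in \cite[Problem 7.71]{Joy}, and Karpov proved it in \cite{K}, which has an appendix written with Moreira. The purpose of this note is to give a simpler proof.

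\subsection{}
Let $X$ be a smooth complex Fano $3$-fold, polarized by a divisor $H$ with $-K_X=kH$, $k\in\Z$. We assume the generalized Bogomolov-Gieseker inequality, which is recalled in \eqref{BMT}.

For a Chern character $u$, let $J(u)$ be Joyce's virtual class \cite{Joy} of the moduli of Gieseker semistable sheaves of class $u$. It is zero if there are no such sheaves. A \emph{descendant} is a polynomial in the classes $\pi_*(\ch_i(\cE)\cup\gamma)$, where $\cE$ is the universal object, $\pi$ is the projection along $X$, and $\gamma\in H^*(X)$ is arbitrary. It has \emph{weight $0$} if it is unchanged when $\cE$ is twisted by a line bundle from the base. Such descendants can be integrated against $J(u)$.

\begin{thm}\label{main}
\textit{Let $v$ have positive rank, and let $D$ be a descendant of weight $0$. Then $\int_{J(v)}D$ is a universal expression in descendant integrals over the classes $J(\beta)$ of Gieseker semistable sheaves of rank $0$ and pure dimension $2$.}
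\end{thm}

As in \cite{FT0}, \emph{universal} means that the expression is computed from $v$, $D$, $H$, the Chern classes of $X$, and the ring $H^*(X,\Q)$ with its pairing. It is built from sums and finite products. A sum may be countable, but only finitely many of its terms are non-zero. For even $K_X$, Theorem \ref{main} is the main theorem of \cite{K}.

\subsection{}
Theorem \ref{main} follows by induction from a formula in Joyce's Lie algebra. For a line bundle $L$, let $J(L)$ and $J(L[1])$ be the classes of the points $L$ and $L[1]$.

\begin{thm}\label{step}
\textit{Let $v$ have rank $r>0$ and Hilbert polynomial $P$. Let $L=\cO(-n)$, where $n$ exceeds a universal bound depending on $v$. There is a universal linear combination $\Phi$ of iterated brackets of $J(L[1])$ and of classes $J(u)$ of rank $<r$ and dimension $\geq2$, such that
$$\big(P(n)-P(n-k)\big)\int_{J(v)}D=\int_{[J(L),\Phi]}D$$
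for every descendant $D$ of weight $0$.}
\end{thm}

\subsection{Outline.}
We keep the starting point of \cite{FT0,K}. The class $v_n=v-\ch(L)$ has no semistable objects for a suitable tilt stability condition, and its wall-crossing involves $[J(v),J(L[1])]$. We also keep the general tools of \cite{K}: the foundations of tilt stability, non-abelian localization \cite{HL}, and the $K$-Hall algebra of \cite{KM}. No statement proved in \cite{K} is assumed. The argument differs from that of \cite{K} in four places.

\begin{enumerate}
\item The proof in \cite{K} imports from \cite[Sections 2--3]{FT0} an inductive description of the destabilizing objects on every wall. We move up a single ray and examine only the classes which arrive at large volume. This takes one numerical statement, Proposition \ref{core}. Its ingredients (long walls, integrality, and a bound on $\ch_3$) come from \cite{FT0}. The bookkeeping by trees is modelled on the flow trees of \cite{DM}.

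\item In \cite{K}, the bracket with $J(L[1])$ is shown to be injective by means of symmetric functions and the identification of Joyce's vertex algebra with a lattice one. We observe that $[J(L),J(v)]=0$ for degree reasons. The Jacobi identity then gives an explicit inverse (Lemma \ref{invert}). Behind this is the familiar $\mathfrak{sl}_2$ attached to a vector of norm $2$ \cite{Bor}.

\item Quasi-smoothness is needed only high up the ray. There it follows by intersecting two semicircles (Lemma \ref{ext}), in the way Li and Zhao \cite{LZ} argue on $\mathbb P^2$.

\item We need no good moduli spaces of complexes. The localization theorem itself carries the required finiteness down from Gieseker stability.
\end{enumerate}

\subsection{The contents of the paper.}
Section 2 recalls Joyce's bracket and tilt stability. Section 3 contains the numerical estimate. Section 4 proves the $K$-theoretic wall-crossing formula. Section 5 passes to cohomology and proves both theorems.

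\section{Preparation}

\subsection{Joyce's bracket and descendants}\label{lie}
By a \emph{class} we mean an element $u=(u_0,\dots,u_3)$ of $H^{2\bullet}(X,\Q)$ with $u_0,\,H^2u_1,\,2Hu_2\in\Z$. The class of an object is its Chern character. We put $Q(u,u')=\chi(u,u')+\chi(u',u)$.

Let $\fM$ be the derived stack of perfect complexes on $X$, and let $\fM(u)$ be its part of class $u$. Write $\Sigma$ for the direct sum map. Let $\partial$ be the operator on $H_*(\fM,\Q)$ given by the action of $[\mathbb P^1]\in H_2(B\mathbb G_m)$. Then $H_*(\fM,\Q)/\operatorname{im}\partial$ is a graded Lie algebra, whose part of class $u\neq0$ is the homology of the rigidification of $\fM(u)$; see \cite[Section 4]{Joy} and \cite[Section 4]{BLM}. For even elements $x,y$ of classes $u,u'$, the bracket is
\begin{equation}\label{bracket}
[x,y]=(-1)^{\chi(u,u')}\operatorname{Res}_z\sum_{i\geq0}z^{Q(u,u')-i}\,
\Sigma_*(e^{z\partial}\otimes1)\big((x\boxtimes y)\cap c_i(\Xi)\big),
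\end{equation}
where $\Xi=\RHom(\cE_1,\cE_2)^\vee\oplus\RHom(\cE_2,\cE_1)$. The class $J(u)$ has degree $2-2\chi(u,u)$. So does every iterated bracket of $J$-classes with total class $u$.

Descendants are preserved by $\Sigma^*$ and by the dual of $\partial$. By Riemann-Roch and the K\"unneth decomposition of the diagonal of $X$, the classes $c_i(\Xi)$ are polynomials in descendants of the two factors. So for $u,u'\neq0$ and $D$ of weight $0$, formula \eqref{bracket} gives a finite sum
\begin{equation}\label{expand}
\int_{[x,y]}D=\sum_j\int_xD'_j\cdot\int_yD''_j,
\end{equation}
with universal descendants $D'_j,D''_j$ of weight $0$ which do not depend on $x,y$ (see \cite{BLM}).

\subsection{Tilt stability}\label{tilt}
For $b\in\mathbb R$, let $(\rk,c_b,d_b,e_b)(u)$ be the four numbers $H^{3-i}(e^{-bH}u)_i/H^3$, $0\leq i\leq3$. The discriminant $\Delta=c_b^2-2\rk d_b$ does not depend on $b$. Let $\cA_b$ be the tilt of $\operatorname{Coh}X$ at slope $b$. For a \emph{height} $t>0$, the tilt slope is
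$$\nu_{b,t}=\frac{d_b-t\rk/2}{c_b},$$
or $+\infty$ if $c_b=0$. In the coordinates of \cite{FT0,K}, one has $t=2w-b^2$. Our assumption on $X$, in the form of \cite[Conjecture 4.1, Theorem 4.2]{BMS}, is that every $\nu_{b,t}$-semistable object satisfies
\begin{equation}\label{BMT}
t\Delta+4d_b^2-6c_be_b\geq0.
\end{equation}

When a rational $b$ is fixed, we drop it from the notation. The function $c$ then takes discrete values. A class $u$ is \emph{admissible} if $c(u)>0$ and $\Delta(u)\geq0$. A \emph{splitting} of $u$ at height $t$ is an unordered decomposition $u=u_1+\dots+u_m$, $m\geq2$, into admissible classes with $\nu_t(u_i)=\nu_t(u)$. It is \emph{trivial} if the triples $(\rk,c,d)(u_i)$ are all proportional. A \emph{wall} for $u$ is the height of a non-trivial splitting. An object is \emph{semistable at large volume} if it is $\nu_t$-semistable for all $t\gg0$.

We use the following standard facts, in which $b\in\Q$ and $u$ is admissible.

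\begin{enumerate}
\item[(T1)] The category $\cA_b$ is Noetherian, and $c\geq0$ on it. An object with $c=0$ has $d-t\rk/2\geq0$, with equality only for $0$-dimensional sheaves. Harder-Narasimhan (HN) filtrations exist, and semistable objects have $\Delta\geq0$ \cite[Sections 3.2, 7.3]{BMT}.

\item[(T2)] Let $E\in\cA_b$ be $\nu_{b,t}$-semistable of finite slope $\nu$. For all $(b',t')$ with $t'>0$ and $(b'-b-\nu)^2+t'=\nu^2+t$, the object $E$ lies in $\cA_{b'}$ and is $\nu_{b',t'}$-semistable of slope $b+\nu-b'$ \cite[Lemma 4.3]{BMS}.

\item[(T3)] The class $u$ has finitely many walls, and finitely many triples $(\rk,c,d)$ occur in its splittings. Semistability in class $u$ is constant between walls. If $s$ is close to $t$, then $\nu_s$-semistable objects of class $u$ are $\nu_t$-semistable, and the $\nu_s$-HN factors of a $\nu_t$-semistable object of class $u$ are $\nu_t$-semistable of slope $\nu_t(u)$. See \cite[Proposition 12.5]{BMS} and \cite[Propositions 1.3, 1.4]{FT1}. The count of walls given there is purely numerical and uses only the triple of $u$.

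\item[(T4)] If $\rk u\geq0$, the objects of class $u$ which are semistable at large volume are the pure sheaves which are semistable for the reduced Hilbert polynomial without its constant term. If $\rk u<0$, such an object has reflexive $\cH^{-1}$ and $\dim\cH^0\leq1$. The object $\cO(-n)[1]$ is stable whenever $b>-n$. See \cite[Proposition 14.2]{Br}, \cite[Lemma 2.7, Corollary 3.11]{BMS} and \cite[Theorem 2.2]{BMSZ}.

\item[(T5)] The objects of $\cA_b$ form an open substack of $\fM$ with affine diagonal. In a family over a discrete valuation ring, a filtration of the generic fibre extends uniquely to a filtration of the family \cite[Section 7]{AHLH}. For $t\in\Q$, the $\nu_t$-semistable objects of class $u$ form an open substack $\fN_t(u)$ of finite type; see \cite{PT} and \cite[Appendix C]{FT0}.
\end{enumerate}

In (T4) we use that $K_X$ is proportional to $H$. Because of this, the triple $(\rk,c,d)$ carries the same information as the Hilbert polynomial without its constant term.

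\begin{lemma}\label{large}
Let $E$ be semistable at large volume, with $c(E)>0$ and $\rk E\neq0$.

a) The number $e_0(E)$ is bounded above in terms of $(\rk,c_0,d_0)(E)$ and $H^3$, independently of $b$.

b) If $(\rk,c_{-n},d_{-n})(E)=(-1,0,0)$ for an integer $n$, then $E\cong\cO(-n)[1]$.
\end{lemma}

\begin{proof}
a) Choose $b'$ with $c_{b'}(E)=1$. In (T2) we have $t'=t\,c_{b'}(E)/c_b(E)+\mathrm{const}$, so $E$ is also semistable at large volume for $b'$. Apply \eqref{BMT} at $b'$ and at a height above all walls.

b) Twisting, we may take $n=0$. By (T4), $\cH^{-1}(E)=\cO(B)$ for a divisor $B$ with $H^2B=0$, and
$$0=H\ch_2(E)=-\tfrac12HB^2+H\ch_2(\cH^0(E)).$$
By the Hodge index theorem both summands are non-negative, and the first vanishes only if $B$ is numerically trivial. As $X$ is Fano, we get $\cH^{-1}(E)=\cO$ and $\dim\cH^0(E)\leq0$. Then $\Ext^2(\cH^0(E),\cO)=0$, so $E=\cO[1]\oplus\cH^0(E)$. Semistability forces $\cH^0(E)=0$.
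\end{proof}

\subsection{$\Ext$-vanishing}

\begin{lemma}\label{ext}
If $t>k^2/4$, then $\fN_t(u)$ is quasi-smooth.
\end{lemma}

\begin{proof}
Let $E\in\fN_t(u)$ have slope $\nu$. Put $b_\pm=b+\nu\pm k/2$ and $t'=\nu^2+t-k^2/4>0$. By (T2), $E$ is semistable at $(b_\pm,t')$, of slope $\mp k/2$. So at $(b_-,t')$ both $E$ and $E\otimes K_X=E(-k)$ lie in the heart and are semistable, of slopes $k/2$ and $-k/2$. Hence $\Ext^i(E,E)=\Hom(E,E\otimes K_X[3-i])^*=0$ for $i\geq3$.
\end{proof}

\section{The classes which reach large volume}

\subsection{Trees}

\begin{definition}
A \emph{tree over $(u,t)$} is a finite rooted tree whose vertices are labelled by admissible classes, with $u$ at the root. Every vertex which is not a leaf has a height $\geq t$, at which its children form a splitting of it. Heights increase strictly away from the root. The tree is \emph{effective} if every leaf is the class of an object which is semistable at large volume.
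\end{definition}

If $\fN_t(u)\neq\emptyset$, there is an effective tree over $(u,t)$. Indeed, take a semistable object and raise the height. If the object becomes unstable, replace it by its HN factors, using (T3), and continue with each of them. The process ends because $c$ decreases.

\subsection{The estimate}\label{setup}
Fix $v$ of rank $r>0$, let $\mu=c_0(v)/r$, and write
$$(\rk,c_\mu,d_\mu,e_\mu)(v)=(r,0,\bar d,\bar e).$$
We assume $\bar d\leq0$, since otherwise $J(v)=0$ by the Bogomolov inequality. Put $L=\cO(-n)$ and
$$\lambda=\ch(L[1]),\qquad v_n=v+\lambda,\qquad \rho=\tfrac12(\mu+n),\qquad \kappa=1-3\bar d.$$
We work on the ray
$$b=\mu-\rho=-n+\rho,\qquad t\geq t_0:=\rho^2-\kappa,$$
which lies midway between the slopes of $L$ and $v$. On it,
\begin{equation}\label{vn}
(\rk,c,d,e)(v_n)=\Big(r-1,\ (r+1)\rho,\ (r-1)\frac{\rho^2}2+\bar d,\ (r+1)\frac{\rho^3}6+\rho\bar d+\bar e\Big).
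\end{equation}
In particular $\Delta(v_n)=4r\rho^2-2(r-1)\bar d>0$, so $v_n$ is admissible.

\begin{proposition}\label{core}
The following hold once $n$ exceeds a bound depending only on $r,\mu,\bar d,\bar e$ and $H^3$.

a) The stack $\fN_{t_0}(v_n)$ is empty.

b) In an effective tree over $(v_n,t_0)$, either all leaves have rank $\geq0$, or one leaf is $\lambda$ and all the others have rank $>0$.
\end{proposition}

\begin{proof}
a) By \eqref{vn}, the left-hand side of \eqref{BMT} at $t_0$ equals
$$-4\big(r\kappa+(r+2)\bar d\big)\rho^2+O(\rho).$$
This is negative for large $n$, because $r\kappa+(r+2)\bar d=r-2(r-1)\bar d\geq r$.

b) For an admissible class $u$, put $f_{u,t}(x)=x^2-2\nu_t(u)x-t$. Direct substitution gives
\begin{equation}\label{quad}
f_{u,t}\Big(\frac{c(u)}{\rk u}\Big)=\frac{\Delta(u)}{(\rk u)^2}\geq0\qquad\text{if }\rk u\neq0.
\end{equation}

\textbf{Step 1.} Put $\sigma=\rho-1/(r^2H^3)$. We claim that every vertex $u$ satisfies
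\begin{equation}\label{speed}
c(u)>\sigma|\rk u|.
\end{equation}
Consider the condition
\begin{equation}\label{cone}
2\sigma|\nu_t(u)|<t-\sigma^2.
\end{equation}
It says that $f_{u,t}<0$ on $[-\sigma,\sigma]$, so by \eqref{quad} it implies \eqref{speed}. In turn, \eqref{speed} says that $|d\nu_t(u)/dt|<1/(2\sigma)$, so \eqref{cone} persists as $t$ grows. It also passes from a class to the members of a splitting at height $t$. Finally, it holds for $(v_n,t_0)$: by \eqref{vn} its left-hand side is bounded as $n\to\infty$, while $t_0-\sigma^2\to\infty$. The claim follows.

\textbf{Step 2.} Sum \eqref{speed} over the leaves. The absolute values of their ranks add up to less than $(r+1)\rho/\sigma$, hence to at most $r+1$ for large $n$. The ranks themselves add up to $r-1$. So, if some leaf $g$ has negative rank, then $\rk g=-1$, and the other leaves $u_1,\dots,u_m$ have ranks $r_i\geq0$ with sum $r$. Assume that this is the case.

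The numbers
$$c_\mu(u_i)=c(u_i)-\rho r_i,\qquad c_{-n}(g)=c(g)-\rho$$
lie in $\frac1{rH^3}\Z$ and add up to $0$. By \eqref{speed}, each is greater than $-\frac1{rH^3}$. So they all vanish. In particular, every $r_i$ is positive. Write
$$(\rk,c_\mu,d_\mu,e_\mu)(u_i)=(r_i,0,\bar d_i,\bar e_i),\qquad
(\rk,c_{-n},d_{-n},e_{-n})(g)=(-1,0,d',e').$$
Admissibility gives $\bar d_i\leq0\leq d'$. Comparing the sum of the leaves with \eqref{vn}, we find
\begin{equation}\label{sums}
\sum\bar d_i=\bar d-d',\qquad 2\rho d'=\sum\bar e_i+e'-\bar e.
\end{equation}

\textbf{Step 3.} Let $t\geq t_0$ be the height of the parent of $g$, and let $f=f_{g,t}$. A sibling of $g$ has the same polynomial $f$. It is a sum of some of the $u_i$, so it has $c/\rk=\rho$. By \eqref{quad}, we get $f(\rho)\geq0$ and $f(-\rho)=2d'$. Therefore
$$2d'\leq f(\rho)+f(-\rho)=2(\rho^2-t)\leq2\kappa.$$
By the first equation of \eqref{sums}, the triples $(r_i,0,\bar d_i)$ and $(-1,0,d')$ now lie in a finite set independent of $n$. Lemma \ref{large} a), applied to the $u_i$ and to the twist of $g$ by $\cO(n)$, bounds $\bar e_i$ and $e'$ from above independently of $n$. As $m\leq r$, the second equation of \eqref{sums} bounds $\rho d'$ from above. But $d'\in\frac1{2H^3}\Z_{\geq0}$, so $d'=0$ for large $n$. Lemma \ref{large} b) gives $g=\lambda$.
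\end{proof}

\section{The $K$-theoretic wall-crossing}

We keep $b$, $L$ and $\lambda$ as in Subsection \ref{setup}. All heights at which we consider moduli stacks are rational and greater than $k^2/4$.

\subsection{The results of Halpern-Leistner and Karpov-Moreira}
Call a quasi-smooth derived stack $\fX$ of finite type \emph{integrable} if, for every base $S$, the pushforward along $p\colon\fX\times S\to S$ preserves perfect complexes. Products of integrable stacks are integrable. We need non-abelian localization in the following form.

\begin{theorem}[Halpern-Leistner]\label{loc}
Let $\fX$ be quasi-smooth, of finite type, and with affine diagonal. Suppose that it has a finite $\Theta$-stratification whose unstable strata have integrable centers $\fZ_j$. Then, for every perfect complex $F$ on $\fX\times S$, the fibre of
$$Rp_*F\to Rp_*(F|_{\fX^{ss}\times S})$$
is perfect. Its class is $\sum_jRp_*\big(F|_{\fZ_j\times S}\otimes e(N_j)^{-1}\big)$, where $e(N_j)^{-1}$ is the inverse Euler class of the virtual normal bundle of $\fZ_j$, expanded according to the weights of the stratum.
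\end{theorem}

This is \cite[Theorem 1.1]{HL}, applied to the local cohomology of $\cO_\fX$ along the unstable locus; see also \cite[Theorem 5.6, Remark 5.7]{KM}. In particular, under these hypotheses, \emph{$\fX$ is integrable if and only if $\fX^{ss}$ is}.

From \cite{KM} we take the following three facts. As in \cite[Section 3.1]{K}, we use the version for Blanc's topological $K$-theory, even and odd \cite[Appendix A]{KM}.

\begin{enumerate}
\item[(K1)] There is an associative $\Q$-algebra $(\mathbb K,*)$, graded by classes. An element of class $u$ gives a functional on the $K$-theory of the rigidified stack of objects of $\cA_b$ of class $u$. An integrable open substack $\fX$ of objects of class $u$ defines such an element $\delta(\fX)$ by pushforward. The contribution to Theorem \ref{loc} of an HN stratum with center $\fX_1\times\dots\times\fX_m$ is $\delta(\fX_1)*\dots*\delta(\fX_m)$.

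\item[(K2)] A quasi-smooth stack of finite type with a proper good moduli space is integrable.

\item[(K3)] Let $\epsilon(u)$ be the logarithm \eqref{log} of the $\delta$-classes of Gieseker semistable sheaves, and let $\epsilon(\lambda)$ be the $\delta$-class of the rigid object $L[1]$. Let $\phi$ be an iterated commutator of such elements, possibly a single one, and let $x$ be the same iterated bracket of the $J$-classes. Then
$$\phi(F)=\int_x\ch(F)\operatorname{Td}(\mathbb T^{vir})$$
for every $K$-theory class $F$.
\end{enumerate}

\subsection{The strata}
We break ties in $\nu_s$ by the Euler characteristic. Put
$$N_s=(d-s\rk/2,\ \chi)\in\mathbb R^2,\qquad \tau_s=N_s/c,$$
where $\mathbb R^2$ is ordered lexicographically. By (T1), $N_s>0$ on non-zero objects with $c=0$, to which we give the slope $+\infty$. Since $\cA_b$ is Noetherian and $c$ is discrete, $\tau_s$-HN filtrations exist, and they refine those for $\nu_s$.

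Let $\fM_t^\pm(u)\subset\fN_t(u)$ be the locus of $\tau_s$-semistable objects, for $s$ slightly above, respectively below, $t$. It does not change between walls. Above the last wall, (T4) identifies it with the stack of Gieseker semistable sheaves when $\rk u\geq0$: the ratio $\chi/c$ compares the missing constant terms.

\begin{lemma}\label{strata}
For either sign, $\fN_t(u)$ has a finite $\Theta$-stratification with open stratum $\fM_t^\pm(u)$. The other centers are the non-empty products $\prod_i\fM_t^\pm(u_i)$, taken over the splittings of $u$ at height $t$ with $\tau_s(u_1)>\dots>\tau_s(u_m)$.
\end{lemma}

\begin{proof}
We follow the usual argument for sheaves \cite{Ni}, by induction on $c(u)$. By (T3), the $\tau_s$-HN types $\alpha=(u_1,\dots,u_m)$ of unstable objects of $\fN_t(u)$ are the splittings in the statement. They are finite in number, because the direct sums of the HN factors belong to the bounded family $\fN_t(u)$. Give the factors the weights $m,\dots,1$. By induction, the filtrations with factors in $\fM_t^\pm(u_i)$ form an open substack $\fS_\alpha$, of finite type, of the stack of filtered objects. Its image in $\fN_t(u)$ is constructible.

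The HN polygon of $E$ is the concave piecewise linear function through the points $(c,N_s)(E_i)$, where the $E_i$ are the steps of the HN filtration. Every subobject gives a point on or below the polygon, and only $E_i$ gives its $i$-th vertex. By (T5), the HN filtration of the generic fibre of a family over a discrete valuation ring extends to the special fibre. So either it is the HN filtration there too, or the polygon rises.

Order the types totally, compatibly with their polygons. The locus of objects of type $\geq\alpha$ is constructible and stable under specialization, hence closed. In particular, $\fM_t^\pm(u)$ is open. The map from $\fS_\alpha$ to the open locus of type $\leq\alpha$ satisfies the valuative criterion for properness. It is injective on geometric points, since HN filtrations are unique. It is unramified, since there are no non-zero maps from an HN factor to a later one. So it is a closed immersion, as required.
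\end{proof}

\subsection{The formula}
Whenever the stacks involved are integrable, we put $\delta_t^\pm(u)=\delta(\fM_t^\pm(u))$ and
\begin{equation}\label{log}
\epsilon_t^\pm(u)=\sum_{m\geq1}\frac{(-1)^{m-1}}m
\sum_{\substack{u_1+\dots+u_m=u\\ \tau_s(u_i)=\tau_s(u)}}\delta_t^\pm(u_1)*\dots*\delta_t^\pm(u_m),
\end{equation}
omitting the terms which contain an empty stack.

Call a pair $(u,t)$ \emph{good} if $\lambda$ is the only class of negative rank which occurs as a leaf of an effective tree over it.

\begin{proposition}\label{wc}
If $(u,t)$ is good, then the stacks $\fM_t^\pm(u)$ are integrable, and
$$\epsilon_t^-(u)=\sum_T\epsilon(T),$$
where $T$ runs over the effective trees over $(u,t)$. Here $\epsilon(T)$ is a Lie polynomial, determined by the labelled tree $T$ alone, in the elements $\epsilon$ which (K3) attaches to the leaves. Every monomial uses every leaf once, and only finitely many of these polynomials are non-zero. If $T$ is a single non-trivial splitting $u=u_1+u_2$, then $\epsilon(T)=\pm[\epsilon(u_1),\epsilon(u_2)]$.
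\end{proposition}

\begin{proof}
We use induction on $c(u)$. Suppose that $u=\sum u_i$ is a splitting at a height $t'\geq t$, and that there is an effective tree over each $(u_i,t')$. Attach these trees to the splitting, and merge the splittings which occur at height $t'$. The result is an effective tree over $(u,t)$. Hence each $(u_i,t')$ is good, and the proposition holds for it. This applies, in particular, when all $\fN_{t'}(u_i)$ are non-empty.

\textbf{Step 1: integrability.} By the above, the unstable centers in Lemma \ref{strata} are integrable at every height $t'\geq t$. By Lemma \ref{ext} and Theorem \ref{loc}, if one of the stacks
$$\fM_{t'}^+(u),\qquad\fN_{t'}(u),\qquad\fM_{t'}^-(u)$$
is integrable, then all three are. Above the last wall, $\fM^\pm_{t'}(u)$ is empty, or a stack of Gieseker semistable sheaves, or the stack $B\mathbb G_m$ of the object $L[1]$. This follows from goodness and Lemma \ref{large} b). It is integrable by (K2). Descending through the finitely many walls, we get integrability at all heights $\geq t$.

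\textbf{Step 2: one wall.} By Theorem \ref{loc} and (K1), for both signs,
$$\delta(\fN_{t'}(u))=\delta_{t'}^\pm(u)+\sum\delta_{t'}^\pm(u_1)*\dots*\delta_{t'}^\pm(u_m),$$
with the sum as in Lemma \ref{strata}. The same holds for the members of any splitting with non-empty stacks. In these classes, therefore, the product of the exponentials of the $\epsilon^+_{t'}$, taken in order of decreasing slope, equals the analogous product for the $\epsilon^-_{t'}$. The Baker-Campbell-Hausdorff formula gives (cf.\ \cite[Theorem 5.4]{JoyIV})
\begin{equation}\label{local}
\epsilon_{t'}^-(u)=\epsilon_{t'}^+(u)+\sum\ell_{u_1,\dots,u_m}\big(\epsilon_{t'}^+(u_1),\dots,\epsilon_{t'}^+(u_m)\big).
\end{equation}
The sum is over the splittings at height $t'$ with all $\fN_{t'}(u_i)$ non-empty. The multilinear Lie polynomial $\ell_{u_1,\dots,u_m}$ is determined by the classes $u_i$, through the order of the slopes of their partial sums on the two sides of $t'$. It is zero for a trivial splitting, as the order does not change. For a non-trivial splitting with $m=2$ the order is reversed, and it is $\pm[-,-]$.

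\textbf{Step 3: all walls.} Define $\epsilon(T)$ by composing the polynomials $\ell$ along $T$. We may extend the sum in \eqref{local} to all splittings whose members carry effective trees, because $\epsilon^+_{t'}(u_i)=0$ when $\fN_{t'}(u_i)$ is empty. By induction, applied just above $t'$, the element $\epsilon^+_{t'}(u_i)$ is the sum over the effective trees with root $u_i$ and all heights $>t'$. So $\epsilon_{t'}^-(u)-\epsilon_{t'}^+(u)$ is the sum of $\epsilon(T)$ over the effective trees whose root has height $t'$. Now add over the walls $t'\geq t$. The value above the last wall is the contribution of the tree with one vertex.

It remains to see that these sums are finite. By (T3) and induction on $c$, finitely many triples $(\rk,c,d)$ occur in trees over $(u,t)$. The leaves other than $\lambda$ are classes of slope semistable pure sheaves. Such sheaves with a fixed triple, and with $\chi$ bounded below, form a bounded family \cite[Theorem 4.4]{La}. So $\chi$ is bounded above on the leaves. It is then bounded below as well, since its sum over the leaves is $\chi(u)$. Thus the leaves lie in a finite set of classes. The height of a non-trivial splitting is determined by its members, so only finitely many trees contribute.
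\end{proof}

\begin{remark}
Step 1 takes the place of the good moduli spaces used in \cite[Section 3]{K}. For the stacks $\fN_t(u)$, these need not exist. On $\mathbb P^3$, the objects of class $2\ch(\cO)-\ch(\cO_x)$ which are semistable at large volume are the sheaves $\cO\oplus I_x$, and none of them has a reductive automorphism group.
\end{remark}

\section{Transition to cohomology}

\subsection{The relation in class $v_n$}
Take $n$ as in Proposition \ref{core}, and large enough that $t_0>k^2/4$. Then $(v_n,t_0)$ is good and $\epsilon_{t_0}^-(v_n)=0$. Proposition \ref{wc} gives $\sum_T\epsilon(T)=0$. Let $J(T)$ be obtained from $\epsilon(T)$ by replacing each $\epsilon$-class with the corresponding $J$-class.

\begin{lemma}\label{coh}
For every descendant $D$ of weight $0$, we have $\sum_T\int_{J(T)}D=0$.
\end{lemma}

\begin{proof}
All $J(T)$ have degree $2-2\chi(v_n,v_n)$, so we may take $D$ homogeneous of that degree. By (K3), it suffices to find a class $F$ of weight $0$ such that $\ch(F)$ is $D$ plus terms of higher degree. We use Adams operations, an idea taken from \cite[Section 7]{K}.

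Choose $j$ with $w=\chi(v_n(j))>0$. The line bundle $\Lambda=\det R\pi_*\cE(j)$ has weight $w$. Put $\widetilde{\ch}=\ch(\cE)\exp(-c_1(\Lambda)/w)$. As $D$ has weight $0$, it is a polynomial in the classes $\pi_*(\widetilde{\ch}_i\cup\gamma)$.

For $a\geq1$, the class $\psi^{aw}(\cE)\otimes\Lambda^{-a}$ has weight $0$ and Chern character $\sum_i(aw)^i\,\widetilde{\ch}_i$. Inverting a Vandermonde matrix, we write each $\widetilde{\ch}_i$ as the Chern character of a rational class of weight $0$, up to terms of arbitrarily high degree. Multiply this class by the topological $K$-class on $X$ with Chern character $\gamma\operatorname{Td}(X)^{-1}$, and push forward along $\pi$. By Riemann-Roch, the result has Chern character $\pi_*(\widetilde{\ch}_i\cup\gamma)$, again up to high degree. Sums and products of such classes give $F$.
\end{proof}

We may extend the sum in Lemma \ref{coh} to all trees over $(v_n,t_0)$ whose leaves are as in Proposition \ref{core} b). Indeed, a tree of this kind which is not effective has a leaf $u$ with $J(u)=0$. The index set is now purely numerical.

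The non-negative ranks of the leaves add up to $r-1$ in the first case of Proposition \ref{core} b), and to $r$ in the second. So a leaf of rank $\geq r$ occurs only when the leaves are $v$ and $\lambda$. There is exactly one such tree, because
$$\nu_t(v)=\frac{\rho^2-t}{2\rho}+\frac{\bar d}{r\rho}\qquad\text{and}\qquad\nu_t(\lambda)=\frac{t-\rho^2}{2\rho}$$
agree only at $t=\rho^2+\bar d/r$, which is greater than $t_0$. This is the Joyce-Song wall of \cite{FT0}. The tree contributes $\pm[J(v),J(L[1])]$. Moving the other trees to the right-hand side, we obtain
\begin{equation}\label{relation}
\int_{[J(v),J(L[1])]}D=\int_\Phi D\qquad\text{for all $D$ of weight $0$},
\end{equation}
where $\Phi$ has the form required in Theorem \ref{step}.

\subsection{Inverting the bracket}

\begin{lemma}\label{invert}
If $P(n)-P(n-k)>-\chi(v,v)$, then
$$\big[J(L),[J(v),J(L[1])]\big]=\big(P(n)-P(n-k)\big)J(v).$$
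\end{lemma}

\begin{proof}
By Serre duality, $Q(L,v)=P(n)-P(n-k)$. Since $\chi(L,L)=1$, the homology class $[J(L),J(v)]$ has degree $-2\chi(v,v)-2Q(L,v)<0$. So it vanishes. By the Jacobi identity, the left-hand side of the lemma is $[h,J(v)]$, where $h=-[J(L),J(L[1])]$.

We have $\chi(L,L[1])=-1$ and $Q(L,L[1])=-2$. So \eqref{bracket} gives $h=\Sigma_*(\partial J(L)\boxtimes J(L[1]))$. This is the class of the family $L\boxtimes\cO_{\mathbb P^1}(1)\oplus L[1]$ over $\mathbb P^1$.

On $\mathbb P^1\times\fM(v)$, the $K$-class of $\Xi$ is $(\cO(1)-\cO)\boxtimes A$, where $A=\RHom(L,\cE)^\vee\oplus\RHom(\cE,L)$ has rank $Q(L,v)$. Let $\eta\in H^2(\mathbb P^1)$ be the point class. Then $c_1(\Xi)=Q(L,v)\eta$, and every $c_i(\Xi)$ with $i\geq1$ is divisible by $\eta$.

Now compute $[h,J(v)]$ by \eqref{bracket}, with $u=0$. The term $i=0$ has no pole. For $i\geq1$, the cap product with $\eta$ replaces $h$ by the class of the point $L\oplus L[1]$. The cones of the scalar maps $L\to L$ join this point to the zero object. So its class is killed by $\partial$ and is the unit for $\Sigma_*$. Thus only $i=1$ contributes to the residue, and it gives $Q(L,v)J(v)$.
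\end{proof}

\subsection{The end of the proof}
Since $r,k>0$, the difference $P(n)-P(n-k)$ tends to $+\infty$ with $n$. Enlarge $n$ so that it is positive and Lemma \ref{invert} applies. By \eqref{expand}, the relation \eqref{relation} remains true after we bracket both homology classes with $J(L)$. Lemma \ref{invert} turns it into the formula of Theorem \ref{step}. (If $\bar d>0$, we take $\Phi=0$.)

Divide that formula by $P(n)-P(n-k)$, and expand its right-hand side by \eqref{expand}. The integrals over $J(L)$ and $J(L[1])$ are polynomials in intersection numbers on $X$. We get a universal expression for $\int_{J(v)}D$ in descendant integrals over classes $J(u)$ with $0<\rk u<r$, or with $\rk u=0$ and $c(u)>0$. The semistable sheaves in the latter classes are pure of dimension $2$. Induction on $r$ proves Theorem \ref{main}. \qed

\end{document}
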